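# A short proof of the δ-stable Bernstein theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a complete two-sided $\delta$-stable minimal hypersurface in $\mathbb R^{n+1}$, $n\ge3$, is a hyperplane if $\delta>\frac{n(n-2)}{4(n-1)}$. This contains the theorem of Cheng and Wei and lowers their constant for $n=5$ from $21/22$ to $15/16$. The proof is the same in every dimension and uses no $\mu$-bubbles, conformal change, topology or volume comparison. The cutoff functions needed in the Schoen–Simon–Yau inequality are obtained by averaging a truncated Green function over its pole.

## 1. Introduction

All manifolds are smooth, connected, without boundary, and of dimension $n\ge3$. A two-sided minimal immersion $M^n\to\mathbb R^{n+1}$ with second fundamental form $A$ is *$\delta$-stable* if
$$\delta\int_M|A|^2\psi^2\le\int_M|\nabla\psi|^2\qquad\text{for all }\psi\in C_c^1(M).$$

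**Theorem 1.** *If $\delta>\frac{n(n-2)}{4(n-1)}$, then every complete two-sided $\delta$-stable minimal immersion $M^n\to\mathbb R^{n+1}$ is a hyperplane.*

For $n=3,4,5$ the thresholds are $3/8$, $2/3$ and $15/16$. The main theorem of Cheng and Wei [CW, Theorem 1.3] is the same statement with thresholds $3/8$, $2/3$ and $21/22$, so Theorem 1 contains it. Taking $\delta=1$ gives the stable Bernstein theorem in $\mathbb R^4$, $\mathbb R^5$ and $\mathbb R^6$.

### Previous results

For $\delta=1$ and $n\le5$, Schoen, Simon and Yau [SSY] proved flatness assuming Euclidean volume growth. That assumption was removed by Chodosh and Li [CL1, CL2] for $n=3$, by Chodosh, Li, Minter and Stryker [CLMS] for $n=4$, and by Mazet [M] for $n=5$. Hong, Li and Wang [HLW2] settled $n=6$ using Green function identities and computer-verified algebraic inequalities. Several short proofs are known for $n=3$, $\delta=1$ [CMR, CCMMR, HW, L].

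For $\delta<1$, the cases $n=3,4$ of the Cheng–Wei theorem are due to Hong, Li and Wang [HLW1]. In these two dimensions Ranieri [R] has since deduced the sharp range $\delta>\frac{n-2}{n}$ from [HLW1] and a theorem of Florit-Simon [F]; see also [CMMR]. For $n=5$, the best previous constant I know of is $21/22$.

The proofs in [HLW1, CW] first establish volume growth by the $\mu$-bubble method of [CL2, CLMS, M]. In [CW] this requires a theorem on the number of ends, a conformal change, and a weighted bi-Ricci estimate with parameters tuned in each dimension. It then uses existence and regularity of $\mu$-bubbles, and either the spectral Bishop theorem [AX] or Gauss–Bonnet.

### What is new

We replace that entire part of the argument by the following intrinsic statement.

**Theorem 2.** *Let $(M^n,g)$ be complete, with Ricci curvature bounded below. Assume that its minimal positive Green function $G(x,y)$ exists and tends to $0$ as $x\to\infty$, for each $y$. Suppose that a constant $\gamma>0$ and a continuous function $V\ge0$ satisfy*
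$$\operatorname{Ric}\ge-\gamma Vg,\qquad \int_MV\psi^2\le\int_M|\nabla\psi|^2\quad\text{for all }\psi\in C_c^1(M).\tag{1}$$
*Let $p>n$ satisfy*
$$\frac{p-2}{n-2}\,\gamma<\frac4{n-1}.\tag{2}$$
*Then every $o\in M$ has a neighbourhood $B$ such that, for all large $R$, there is $\phi_R\in C_c^\infty(M)$ with*
$$0\le\phi_R\le1,\qquad \phi_R=1\text{ on }B,\qquad\int_M|\nabla\phi_R|^p\le C(n,p,\gamma)\,R^{n-p}.$$

Such a $p$ exists exactly when $\gamma<\frac4{n-1}$. This bound is sharp. Hyperbolic space satisfies (1) with $V=\frac{(n-1)^2}4$ and $\gamma=\frac4{n-1}$, and its $L^p$ Poincaré inequality excludes such cutoffs.

Cutoffs of the form $\eta(G(\cdot,o))$ were used for $n=3$ in [CL1, CCMMR]. From [CCMMR] we also take the device of multiplying a power of $|\nabla G|$ by a negative power of a supersolution. The new step is to put the pole at a distant point $y$ and to average $\eta(G(\cdot,y))$ over $y$. The Bochner inequality is linear, so it survives averaging. The point mass at the pole becomes a measure controlled by the Dirichlet energy, and a single integration by parts gives the estimate.

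We bypass the volume growth theorem [CW, Theorem 4.2], which for $n=3,4$ is stated in a wider range of $\delta$. We do not reprove it in that wider range, nor the independent criterion [CW, Theorem 1.1].

## 2. Preliminaries

Besides basic elliptic theory and the usual compactness of minimal immersions with bounded curvature, we use the following classical facts.

**(a) Bochner's formula with the refined Kato inequality** [SY, Chapter I]. If $h$ is harmonic, then where $\nabla h\ne0$,
$$|\nabla h|\,\Delta|\nabla h|\ge\tfrac1{n-1}\big|\nabla|\nabla h|\big|^2+\operatorname{Ric}(\nabla h,\nabla h).$$

**(b) The Cheng–Yau estimate** [CY]. On a complete manifold with Ricci curvature bounded below, there is $\Lambda$ such that $|\nabla h|(x)\le\Lambda h(x)$ whenever $h$ is positive and harmonic on $B_1(x)$.

**(c) Green functions.** Write $G_y=G(\cdot,y)$, normalized by $\int G_y\Delta\psi=-\psi(y)$. The function $G$ is symmetric and smooth off the diagonal. As $d=d(x,y)\to0$, we have, locally uniformly,
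$$G_y\sim c_nd^{2-n},\qquad|\nabla G_y|\sim(n-2)c_nd^{1-n}.$$
If $G_o\to0$ at infinity, then testing with $\psi=\int_0^{G_o}f$ gives
$$\int_Mf(G_o)|\nabla G_o|^2=\int_0^\infty f(s)\,ds\qquad\text{for }f\in C_c^\infty(0,\infty).\tag{3}$$

**(d) Minimal hypersurfaces of $\mathbb R^{n+1}$.** The Gauss equation gives $\operatorname{Ric}=-A^2\ge-\frac{n-1}n|A|^2g$. Where $A\neq0$, Simons' inequality [SSY] reads
$$|A|\,\Delta|A|\ge\tfrac2n\big|\nabla|A|\big|^2-|A|^4.$$
The Michael–Simon inequality [MS] gives $\|\psi\|_{2n/(n-2)}\le C(n)\|\nabla\psi\|_2$ for compactly supported Lipschitz $\psi$.

Fix once and for all a smooth nondecreasing function $\eta$ with
$$\eta=0\text{ on }[0,\tfrac14],\qquad\eta=1\text{ on }[\tfrac12,\infty].$$

**Zero sets.** Let $U\ge0$ be continuous on an open set. Suppose that $U$ is smooth and satisfies $\Delta U\ge F$ on $\{U>0\}$, where $F$ is continuous and vanishes on $\{U=0\}$. Then $\Delta U\ge F$ in distributions on the whole open set. Indeed, $\theta_\varepsilon(s)=\int_0^s\eta(\tau/\varepsilon)\,d\tau$ is convex and vanishes near $0$. Hence $\theta_\varepsilon(U)$ is smooth and $\Delta\theta_\varepsilon(U)\ge\eta(U/\varepsilon)F$. Now let $\varepsilon\to0$.

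The following standard Caccioppoli inequality will be used twice.

**Lemma 3.** *Let $V\ge 0$ be continuous and satisfy the integral inequality in (1). Let $q\ge2$ and $0\le\kappa<4(q-1)/q^2$. Suppose that $U\ge0$ and $F$ are continuous and that $\Delta U+\kappa VU\ge F$ in distributions. Then for every $\zeta\in C_c^1(M)$,*
$$c\int|\nabla(\zeta U^{q/2})|^2+\int\zeta^2U^{q-1}F\le C\int U^q|\nabla\zeta|^2,$$
*where $c,C>0$ depend only on $q$ and $\kappa$.*

*Proof.* Locally, $U$ is a bounded subharmonic function plus a smooth function, so $U\in H^1_{\rm loc}$. We may therefore test with $\zeta^2U^{q-1}$. With $v=U^{q/2}$, this gives
$$\int\Big(\frac{4(q-1)}{q^2}\zeta^2|\nabla v|^2+\frac4q\,\zeta v\,\langle\nabla v,\nabla\zeta\rangle\Big)+\int\zeta^2U^{q-1}F\le\kappa\int V\zeta^2v^2\le\kappa\int|\nabla(\zeta v)|^2.$$
Substitute $\zeta\nabla v=\nabla(\zeta v)-v\nabla\zeta$. By Young's inequality, the first integrand is at least
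$$\Big(\frac{4(q-1)}{q^2}-\varepsilon\Big)|\nabla(\zeta v)|^2-C_\varepsilon v^2|\nabla\zeta|^2.$$
Choose $\varepsilon$ small. ∎

## 3. Proof of Theorem 2

Set
$$q=n-1,\qquad\beta=\frac{p-2}{n-1},\qquad t=\frac{p-2}{n-2}>1.$$
Then $p=\beta q+2$, and (2) says exactly that
$$\beta\gamma<\frac{4(q-1)}{q^2}.\tag{4}$$
In this section, $c$ and $C$ are positive constants depending only on $n,p,\gamma$. Constants that may also depend on $(M,g,o)$ are written $C'$. We construct one function $\phi$ with $\int|\nabla\phi|^p\le C$, and then rescale.

### Step 1. The cutoff

Choose a smooth concave function $\Theta$ with $\Theta(s)=s$ on $[0,1]$ and $\Theta$ constant on $[2,\infty]$. Then $u=\Theta(G_o)$ is smooth and $0<u\le2$. Put
$$\rho=-\Delta u=-\Theta''(G_o)|\nabla G_o|^2\ge0,\qquad d\mu=\rho\,d\mathrm{vol}.$$
By (3), $\mu$ is a probability measure. Its support $S$ lies in the compact set $\{1\le G_o\le2\}$. For compactly supported $\psi\in H^1$,
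$$\frac12\int\psi^2\,d\mu\le\int\frac{-\Delta u}{u}\,\psi^2=\int\Big(2\psi\langle\nabla\psi,\nabla\log u\rangle-\psi^2|\nabla\log u|^2\Big)\le\int|\nabla\psi|^2.\tag{5}$$

Define
$$\phi(x)=\int\eta\big(G(x,y)\big)\,d\mu(y).$$
The integrand equals $1$ near the diagonal, so $\phi$ is smooth. Clearly $0\le\phi\le1$.

Let $K$ be the closed $2$-neighbourhood of $S\cup\{o\}$. By compactness, $G_y\le C'G_o$ on $\partial K$ for all $y\in S$. Both functions tend to $0$ at infinity, so the maximum principle and (b) give
$$G_y+|\nabla G_y|\le C'G_o\quad\text{on }M\setminus K,\quad\text{for all }y\in S.\tag{6}$$
In particular, $\phi$ has compact support.

### Step 2. A subsolution for each pole

Fix $y\in S$. On $M\setminus\{y\}$ put
$$z=|\nabla G_y|^{\frac{n-2}{n-1}},\qquad\sigma=G_y+\sqrt{1+G_y},\qquad w_y=z^t\sigma^{1-t}=|\nabla G_y|^\beta\sigma^{1-t}.$$
Where $z>0$, (a) and the chain rule give
$$\Delta z\ge-\tfrac{n-2}{n-1}\gamma Vz,\qquad\Delta\sigma=-\tfrac14(1+G_y)^{-3/2}|\nabla G_y|^2.$$
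Consequently,
$$\frac{\Delta w_y}{w_y}=t\frac{\Delta z}z-(t-1)\frac{\Delta\sigma}\sigma+t(t-1)\Big|\nabla\log\frac z\sigma\Big|^2\ge-\beta\gamma V+\frac{(t-1)|\nabla G_y|^2}{4\sigma(1+G_y)^{3/2}}.$$

Let $e_y=|\nabla(\eta(G_y))|$. Then $e_y\le C|\nabla G_y|$, and $e_y$ vanishes unless $G_y\le1$, in which case $1\le\sigma\le3$. Therefore
$$e_y^\beta\le Cw_y,\qquad\Delta w_y+\beta\gamma Vw_y\ge c\,e_y^{\beta+2}.\tag{7}$$
By the remark on zero sets, the second inequality holds in distributions on $M\setminus\{y\}$.

We next include the pole. By (c),
$$w_y\le z^tG_y^{1-t}\le C\,d(\cdot,y)^{2-n}\tag{8}$$
on a small ball about $y$, whose radius can be chosen uniformly for $y\in S$. Given $0\le\psi\in C_c^\infty(M)$, test (7) with $\psi\chi$, where $\chi=\eta(d(\cdot,y)/\varepsilon)$. The error $\Delta(\psi\chi)-\chi\Delta\psi$ is supported in $B_\varepsilon(y)$ and has absolute value at most $(C\psi(y)+o(1))\varepsilon^{-2}$. By (8), $\int_{B_\varepsilon(y)}w_y\le C\varepsilon^2$ for small $\varepsilon$. Letting $\varepsilon\to0$ gives
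$$\int w_y\,(\Delta\psi+\beta\gamma V\psi)\ge c\int e_y^{\beta+2}\psi-C\psi(y).\tag{9}$$

### Step 3. Averaging over the pole

Define
$$W(x)=\int w_y(x)\,d\mu(y),\qquad J(x)=\int e_y(x)^{\beta+2}\,d\mu(y).$$
Both functions are continuous. For $W$, this holds because $\rho$ is bounded and the singularity in (8) is uniformly integrable. Integrating (9) against $\mu$ gives
$$\Delta W+\beta\gamma VW\ge cJ-C\rho\qquad\text{in distributions on }M.$$

By (4), Lemma 3 applies to $W$. Take $\zeta=\eta(G_o/\varepsilon)$, with $\varepsilon$ so small that $\zeta=1$ near $K$. Writing $E=\int|\nabla(\zeta W^{q/2})|^2<\infty$, we obtain
$$cE+c\int\zeta^2W^{q-1}J\le C\int W^{q-1}\,d\mu+C\int W^q|\nabla\zeta|^2.\tag{10}$$

For the first term on the right, Hölder's inequality and (5) give
$$\int W^{q-1}\,d\mu\le\Big(\int\zeta^2W^q\,d\mu\Big)^{1-1/q}\le(2E)^{1-1/q}.$$
For the second, (6) and $\sigma\ge1$ give $W\le C'\varepsilon^\beta$ on the support of $\nabla\zeta$. Also $\int|\nabla\zeta|^2\le C/\varepsilon$ by (3). Since $p>3$,
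$$\int W^q|\nabla\zeta|^2\le C'\varepsilon^{\beta q-1}=C'\varepsilon^{p-3}\longrightarrow0\qquad(\varepsilon\to0).$$
The quantity $CE^{1-1/q}-cE$ is bounded above independently of $E\ge0$. Letting $\varepsilon\to0$ in (10) therefore yields
$$\int_MW^{q-1}J\le C.\tag{11}$$

Now $p>q$ and $p=\beta(q-1)+(\beta+2)$. Jensen's and Hölder's inequalities for the probability measure $\mu$, followed by (7), give at every point
$$|\nabla\phi|^p\le\Big(\int e_y\,d\mu\Big)^p\le\Big(\int e_y^{p/q}\,d\mu\Big)^q\le\Big(\int e_y^\beta\,d\mu\Big)^{q-1}\int e_y^{\beta+2}\,d\mu\le CW^{q-1}J.$$
By (11),
$$\int_M|\nabla\phi|^p\le C(n,p,\gamma).\tag{12}$$

### Step 4. Rescaling

The metric $R^{-2}g$ satisfies the hypotheses of the theorem with the same $\gamma$, with potential $R^2V$, and with Green function $R^{n-2}G$. Applying Steps 1–3 to it produces a smooth compactly supported function
$$\phi_R(x)=\int\eta\big(R^{n-2}G(x,y)\big)\,d\mu_R(y),$$
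where $\mu_R$ is a probability measure supported in $\{1\le R^{n-2}G_o\le2\}$. Written in the original metric $g$, estimate (12) is
$$\int_M|\nabla\phi_R|^p\le CR^{n-p}.$$

Let $\Lambda$ be the constant of (b) for $g$. Fix $r\in(0,1)$ with $e^{-\Lambda r}\ge\frac12$, and put $B=B_r(o)$. For large $R$, the support of $\mu_R$ misses $B_2(o)$, because $G_o$ has a positive lower bound there. For $x\in B$ and $y\in\operatorname{supp}\mu_R$, (b) and the symmetry of $G$ then give
$$R^{n-2}G_y(x)\ge\tfrac12R^{n-2}G_y(o)=\tfrac12R^{n-2}G_o(y)\ge\tfrac12.$$
Hence $\phi_R=1$ on $B$. ∎

## 4. Proof of Theorem 1

The remaining steps are standard and follow [SSY, CL1]. Suppose that $A(x_0)\ne0$ at some point $x_0$.

**Reduction to bounded curvature.** Let $x_j$ maximize $|A|(x)\,(j-d(x,x_0))$ on $\overline{B_j(x_0)}$. Put $\lambda_j=|A|(x_j)$ and $r_j=\frac12(j-d(x_j,x_0))$. Then $\lambda_jr_j\to\infty$, and $|A|\le2\lambda_j$ on $B_{r_j}(x_j)$.

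Translate the image of $x_j$ to the origin and dilate by $\lambda_j$. The resulting minimal immersions have $|A|\le2$ on intrinsic balls whose radii tend to infinity. A subsequence therefore converges smoothly, as pointed immersions, to a complete minimal immersion (see [W, Lecture 3]). Two-sidedness and $\delta$-stability pass to the limit. So we may assume that
$$|A|\le2\text{ on }M,\qquad|A|(o)=1\text{ for some }o\in M.$$

**The Green function.** The Ricci curvature is now bounded below. Every unit ball contains a graph over a disc of fixed radius, so the volumes of unit balls have a positive lower bound. Since $M$ is noncompact, it has infinite volume.

The Dirichlet Green function $G_y^\Omega$ of a smooth bounded domain $\Omega\ni y$ satisfies $\int|\nabla\min(G_y^\Omega,1)|^2=1$. By the Michael–Simon inequality, $\min(G_y^\Omega,1)$ is bounded in $L^{2n/(n-2)}$ independently of $\Omega$. Thus the increasing limit as $\Omega\uparrow M$ is not identically infinite. It is the minimal positive Green function $G_y$, and $\min(G_y,1)\in L^{2n/(n-2)}$.

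If $G_y\ge\varepsilon>0$ along a divergent sequence, then (b) would give $G_y\ge e^{-\Lambda}\varepsilon$ on infinitely many disjoint unit balls. This contradicts the integrability just proved. Hence $G_y\to0$ at infinity.

**Choice of $p$.** Put
$$V=\delta|A|^2,\qquad\gamma=\frac{n-1}{n\delta},\qquad\kappa=\frac{n-2}{n\delta}.$$
Then (1) holds by (d) and $\delta$-stability. Since $n^2(n-2)-(n-1)^3=n^2-3n+1>0$, we have
$$\delta>\frac{n(n-2)}{4(n-1)}>\frac{(n-1)^2}{4n}.$$
These two lower bounds on $\delta$ say, respectively, that $\kappa<4(n-1)/n^2$ and $\gamma<4/(n-1)$. We can therefore fix $p>n$ so close to $n$ that (2) holds and
$$\kappa<\frac{4(m-1)}{m^2},\qquad\text{where }m=\frac{n(p-2)}{n-2}.$$
Let $B$ and $\phi_R$ be given by Theorem 2.

**The Schoen–Simon–Yau estimate.** By Simons' inequality and the remark on zero sets, $U=|A|^{(n-2)/n}$ satisfies $\Delta U+\kappa VU\ge0$ in distributions. Note that $U^m=|A|^{p-2}$. Apply $\delta$-stability, and then Lemma 3 with exponent $m$, $F=0$ and $\zeta=\phi_R^{p/2}$:
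$$\delta\int|A|^p\phi_R^p\le\int|\nabla(\zeta U^{m/2})|^2\le C\int(|A|\phi_R)^{p-2}|\nabla\phi_R|^2.$$
Hölder's inequality and Theorem 2 now give
$$\int_B|A|^p\le\int_M|A|^p\phi_R^p\le C\int_M|\nabla\phi_R|^p\le CR^{n-p}\longrightarrow0\qquad(R\to\infty).$$
This contradicts $|A|(o)=1$. The original immersion therefore has $A\equiv0$ and, being complete, is a hyperplane. ∎
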